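\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Def}{def}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Domains on which the heat flow preserves concavity]{Characterization of Riemannian domains on which the Dirichlet heat flow preserves a concavity property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet heat flow in a totally convex domain of a Riemannian manifold preserves some concavity property if and only if the domain is isometric to a convex domain of $\R^n$. In every other domain, the characteristic function of some convex set immediately loses even quasi-concavity, and distortion coefficients of Pr\'ekopa--Leindler type do not help. If arbitrary nonlinear distortions are allowed, then a preserved property exists locally if and only if the sectional curvature is nonnegative. On the sphere we find the sharp exponents for a distorted log-concavity to be preserved.
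\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be a connected smooth Riemannian manifold without boundary, of dimension $n\ge2$, in which every two points are joined by a minimal geodesic. We do not assume completeness. The main example is a totally convex domain of a complete manifold $M$, that is, a domain containing all minimal geodesics of $M$ between its points. For a bounded measurable function $\phi\ge0$, consider
\begin{equation}\tag{H}\label{eq:H}
\partial_tu=\Delta u\quad\text{in }\Omega\times(0,\infty),\qquad u(\cdot,0)=\phi\quad\text{in }\Omega .
\end{equation}
We write $e^{t\Delta_\Omega}\phi$ for the minimal nonnegative solution. For a domain of $M$ this is the solution with zero boundary values, and we call it the \emph{Dirichlet heat flow} (DHF) in $\Omega$. We say that $\Omega$ is \emph{Euclidean} if it is isometric to a convex domain of $\R^n$.

Brascamp and Lieb \cite{BL} showed that DHF preserves log-concavity when $\Omega$ is Euclidean (see also \cite{Kor}). Ishige, Salani, and Takatsu \cite{IST} determined all the $F$-concavities preserved in that case, and Kolesnikov \cite{Kol} determined the diffusions on $\R^n$ which preserve log-concavity. On curved spaces, most of the work concerns the first Dirichlet eigenfunction. It is log-concave in convex domains of $\mathbb S^n$ \cite{LW}, in horoconvex domains of $\mathbb H^2$ \cite{DENW}, and in $1$-convex domains of $\mathbb{CP}^2$ \cite{Xia}, but it need not be quasi-concave in convex domains of $\mathbb H^2$ \cite{Shih}. For concavity principles on spheres and symmetric spaces, see \cite{LS,AL}.

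The closest result to ours is due to Ishige, Takatsu, and Tokunaga \cite[Theorems~1.4 and~4.2]{ITT}. The terminology is recalled below.
\begin{itemize}
\item If DHF in a totally convex domain preserves some $\overline F$-concavity or some weak $\overline F$-concavity, then the domain is flat.
\end{itemize}
Flatness is not sufficient, since every positive quasi-concave function on a flat torus is constant. Moreover, the result does not exclude that a strong concavity of $\phi$ implies a weaker concavity of the solution. It is also suggested in \cite{ITT} that a concavity with distortion coefficients, as in the Riemannian Pr\'ekopa--Leindler inequality \cite{CMS}, might be preserved on curved spaces. This leaves three questions.
\begin{itemize}
\item[(Q1)] In exactly which $\Omega$ is some concavity property preserved?
\item[(Q2)] In the other $\Omega$, does the strongest concavity of the initial datum imply at least the weakest concavity of the solution?
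\item[(Q3)] Can a distorted concavity be preserved when $\Omega$ is curved?
\end{itemize}

To state our answers, we use a notion which contains both the classical and the distorted concavities.

\begin{definition}\label{def:mean}
Let $a\in(0,\infty]$.
\begin{enumerate}
\item A \emph{mean} on $(0,a)$ is a family $m=\{m_{c,\tau}\}$ of continuous functions $m_{c,\tau}\colon(0,a)^2\to(0,\infty)$, indexed by minimal geodesics $c\colon[0,1]\to\Omega$ and $\tau\in(0,1)$. It is \emph{of linear type} if there are numbers $\theta_{c,\tau}>0$ such that $m_{c,\tau}(r_0,r_1)\ge\theta_{c,\tau}\min\{r_0,r_1\}$ on $(0,a)^2$.
\item A function $f\colon\Omega\to[0,a)$ is \emph{$m$-concave} if
\begin{equation}\label{eq:m}
f(c_\tau)\ge m_{c,\tau}(f(c_0),f(c_1))\quad\text{for all }\tau\in(0,1)
\end{equation}
for every minimal geodesic $c$ with $f(c_0),f(c_1)>0$. It is \emph{weakly $m$-concave} if every two points of $\{f>0\}$ are joined by at least one minimal geodesic satisfying \eqref{eq:m}.
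\end{enumerate}
\end{definition}

No regularity in $c$ or $\tau$ is required. If $F$ is continuous and strictly increasing on $(0,a)$, the mean $F^{-1}((1-\tau)F(r_0)+\tau F(r_1))$ gives \emph{$F$-concavity}. The means $\min\{r_0,r_1\}$ and $\max\{r_0,r_1\}$ give \emph{quasi-concavity} and \emph{$\infty$-concavity}. As in \cite{IST,ITT}, \emph{$\overline F$-concavity} refers to any of these; quasi-concavity is the weakest and $\infty$-concavity the strongest. All these means are of linear type. So are the power means of $\beta_0r_0$ and $\beta_1r_1$ with arbitrary positive coefficients $\beta_i=\beta_i(c,\tau)$, which is the form of distortion found in the Riemannian Pr\'ekopa--Leindler and Borell--Brascamp--Lieb inequalities.

\begin{definition}\label{def:pres}
We say that \emph{$m$-concavity is preserved by DHF in $\Omega$} if there is a bounded measurable $m$-concave function which is not zero almost everywhere, and $e^{t\Delta_\Omega}\phi$ is $m$-concave for every such function $\phi$ and every $t>0$. We use the same terminology for weak $m$-concavity.
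\end{definition}

We call a geodesic \emph{simple} if it is the only minimal geodesic between its endpoints. Let $\K$ be the family of nonempty, relatively compact, open sets $K\subset\Omega$ such that every two points of $K$ are joined by a simple geodesic lying in $K$. Small balls belong to $\K$, and the characteristic function $\one_K$ of any $K\in\K$ is $\infty$-concave. In particular, the nontriviality condition in Definition~\ref{def:pres} is automatic for $\overline F$-concavity.

Our main result answers (Q1), (Q2), and, for means of linear type, (Q3).

\begin{theorem}\label{thm:main}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\Omega$ is isometric to a convex domain of $\R^n$.
\item[(b)] Some $\overline F$-concavity or weak $\overline F$-concavity is preserved by DHF in $\Omega$.
\item[(c)] For some mean $m$ of linear type, $m$-concavity or weak $m$-concavity is preserved by DHF in $\Omega$.
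\item[(d)] For every $K\in\K$ there is a sequence $t_k\to+0$ such that $e^{t_k\Delta_\Omega}\one_K$ is weakly quasi-concave for all $k$.
\end{itemize}
\end{theorem}

Small times are essential in (d); see Remark~\ref{rem:time}. The next theorem describes the loss of quasi-concavity. Set
\[
\Def_c(f)\coloneqq\min\{f(c_0),f(c_1)\}-f(c_{1/2}).
\]
If $f\ge0$, $c$ is simple, and $\Def_c(f)>0$, then $f$ is not weakly quasi-concave. For $\Lambda\ge1$ and $T>0$, let $\mathcal S_\Lambda(\phi,T)$ be the set of $u\in C^{2,1}(\Omega\times(0,T])$ such that
\[
|u|\le\Lambda,\qquad|\partial_tu-\Delta u|\le\Lambda(1+|\nabla u|),\qquad\lim_{t\to+0}u(\cdot,t)=\phi\ \text{ in }L^2_{\rm loc}(\Omega).
\]
No boundary condition is imposed.

\begin{theorem}\label{thm:loss}
Assume that $\Omega$ is not Euclidean.
\begin{enumerate}
\item There are $K,K'\in\K$ with $\overline K\subset K'$, a simple geodesic $c$, and $t_0>0$ such that
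\[
\Def_c(e^{t\Delta_\Omega}\phi)>0\quad\text{whenever }\one_K\le\phi\le\one_{K'}\text{ and }0<t<t_0 .
\]
\item There are $\delta>0$ and, for small $t>0$, sets $K_t\in\K$ and simple geodesics $c^t$ with the following property. For each $\Lambda\ge1$ there is $t_\Lambda>0$ such that
\[
\Def_{c^t}(u(\cdot,t))\ge\delta\quad\text{whenever }u\in\mathcal S_\Lambda(\one_{K_t},t)\text{ and }0<t<t_\Lambda .
\]
\end{enumerate}
If the curvature does not vanish at $o\in\Omega$, all these sets and geodesics can be chosen in any given neighborhood of $o$.
\end{theorem}

By (2), the worst loss at time $t$ does not tend to zero with $t$, and neither bounded lower order terms nor other boundary conditions can prevent it.

For arbitrary means, the answer to (Q3) depends on the sign of the curvature.

\begin{theorem}\label{thm:sign}
\begin{enumerate}
\item If $m$-concavity or weak $m$-concavity is preserved by DHF in $\Omega$ for some mean $m$, then the sectional curvature of $\Omega$ is nonnegative.
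\item Conversely, assume that the sectional curvature is nonnegative near $o\in\Omega$, and let $\eps>0$. For every small enough $r>0$, DHF in the ball $B_o(r)$ preserves $m$-concavity for the mean on $(0,1)$ given by
\[
m_{c,\tau}(r_0,r_1)=e^{-\psi(c_\tau)}\bigl(r_0^{1-\tau}r_1^{\tau}\bigr)^{1+\eps},\qquad\psi\coloneqq r-\frac{d(o,\cdot)^2}{r}.
\]
\end{enumerate}
\end{theorem}

Hence the sectional curvature is nonnegative if and only if every point is the center of arbitrarily small balls in which DHF preserves some $m$-concavity. Since $0\le\psi\le r$, the property in (2) is a small perturbation of log-concavity. Assertion (2) is local, and we do not classify the large domains of nonnegative curvature which admit a preserved mean. On the sphere, however, we have a global and sharp result.

\begin{theorem}\label{thm:sphere}
Let $\Omega$ be a totally convex domain of the unit sphere $\mathbb S^n$ with diameter $D<\pi$. Given $p_\tau,q_\tau>0$, consider the mean $m_{c,\tau}(r_0,r_1)=r_0^{p_\tau}r_1^{q_\tau}$ on $(0,1)$. Then $m$-concavity is preserved by DHF in $\Omega$ if and only if
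\begin{equation}\label{eq:sphere}
\frac{\sin^2((1-\tau)D)}{p_\tau}+\frac{\sin^2(\tau D)}{q_\tau}\le\sin^2D\quad\text{for all }\tau\in(0,1).
\end{equation}
\end{theorem}

We outline the proofs, which do not use the results of \cite{IST,ITT}. Varadhan's formula turns inequalities for $e^{t\Delta_\Omega}\one_K$ into inequalities for the distances to $K$ and to its complement. This way of studying level sets is familiar from the work of Magnanini and Sakaguchi \cite{MS}. We violate these inequalities with thin tubes when $\Omega$ is curved, and with thin double cones when $\Omega$ is flat. In negative curvature the tubes have a neck, like the domains used for eigenfunctions in \cite{BCN,KN}. Theorem~\ref{thm:sign}~(1) follows by cutting off with such tubes many times, on separated scales.

The preservation results use a two-point maximum principle in the spirit of \cite{Kor,LS}. Lehec \cite{Leh} pointed out a difficulty for such arguments on curved spaces: the midpoint of two Brownian motions coupled by parallel transport is not a Brownian motion. We adjust the correlation of the two motions, as is done for Gaussian inequalities on $\R^n$ in \cite{Bor,BH}, and we show that nonnegative curvature makes the required adjustment possible.

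Section~\ref{sec:pre} collects facts on geodesics and on the short time behavior of DHF. In Section~\ref{sec:sets} we construct the convex sets. Section~\ref{sec:neg} contains the proofs of the non-preservation results, and Section~\ref{sec:pos} those of Theorem~\ref{thm:sign}~(2) and Theorem~\ref{thm:sphere}.

\section{Preliminary}\label{sec:pre}
We write $d$ for the distance of $\Omega$ and $B_x(r)$ for open balls. Geodesic segments are reparametrized affinely on $[0,1]$ when we use the notation $c_\tau$ or $\Def_c$. A shortest path has no corners. Hence a proper subsegment of a minimal geodesic is simple. Also, two distinct minimal geodesics with the same endpoints meet only at these points, and they have different directions at both.

The first lemma replaces completeness.

\begin{lemma}\label{lem:geo}
Let $\beta_k$ be a minimal geodesic from $x_k$ to $y_k$, where $x_k\to x$ and $y_k\to y$ in $\Omega$ and $x\ne y$. Then a subsequence converges in $C^1$ to a minimal geodesic from $x$ to $y$.
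\end{lemma}
\begin{proof}
Along a subsequence, the unit initial vectors converge to some $v\in T_x\Omega$. For small $s>0$ we get $d(\exp_x(sv),y)=d(x,y)-s$. The segment from $x$ to $\exp_x(sv)$, followed by a minimal geodesic to $y$, is therefore a shortest path. Thus it is the geodesic with initial vector $v$, and the convergence follows from continuous dependence on initial data.
\end{proof}

Let $G_\Omega(x,y,t)>0$ be the Dirichlet (minimal) heat kernel. Varadhan's formula \cite{Var}, in the form proved by Norris \cite{Nor} without any completeness assumption, states that
\begin{equation}\label{eq:var}
\lim_{t\to+0}\bigl(-4t\log G_\Omega(x,y,t)\bigr)=d(x,y)^2
\end{equation}
uniformly on compact subsets of $\Omega\times\Omega$.

\begin{lemma}\label{lem:var}
Let $U\subset\Omega$ be nonempty, open, and relatively compact, and let $u=e^{t\Delta_\Omega}\one_U$.
\begin{enumerate}
\item For every $x\in\Omega$, we have $-4t\log u(x,t)\to d(x,U)^2$ as $t\to+0$.
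\item If $B_x(\rho)\subset U$ is a normal ball, then $\liminf_{t\to+0}\bigl(-4t\log(1-u(x,t))\bigr)\ge\rho^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (1) follows by integrating $G_\Omega(x,\cdot,t)$ over $U$ and using \eqref{eq:var}. For (2), let $0<\eta<\rho/2$ and $h=(d(x,\cdot)^2+\eta^2)^{1/2}$. On $B_x(\rho-\eta)$ we have $|\nabla h|\le1$ and $\Delta h\le C$ for some $C>0$. For each $\lambda>0$, the function
\[
\exp\bigl(\lambda(h-\rho+\eta)+(\lambda^2+C\lambda)t\bigr)
\]
is a positive supersolution in this ball and is at least $1$ on its boundary. It therefore dominates $1-u$. Evaluating at $x$ and taking $\lambda=(\rho-2\eta)/(2t)$, we get
\[
1-u(x,t)\le e^{C\rho/2}e^{-(\rho-2\eta)^2/(4t)} .
\]
Since $\eta$ is arbitrary, (2) follows.
\end{proof}

The next lemma is a standard blow-up; compare \cite[Section~3]{ITT}.

\begin{lemma}\label{lem:blow}
Let $\xi$ be a chart with $\xi(x)=0$ and $g_{ij}(x)=\delta_{ij}$. Let $\eps_k\to+0$ and $u_k\in\mathcal S_\Lambda(\phi_k,\eps_k^2)$. If $\phi_k(\xi^{-1}(\eps_kz))\to\phi_\infty(z)$ for almost all $z\in\R^n$, then
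\[
u_k(\xi^{-1}(\eps_kz),\eps_k^2)\to(e^{\Delta_{\R^n}}\phi_\infty)(z)\quad\text{locally uniformly in }z\in\R^n .
\]
\end{lemma}
\begin{proof}
The functions $w_k(z,t)=u_k(\xi^{-1}(\eps_kz),\eps_k^2t)$ are bounded by $\Lambda$ and solve
\[
\partial_tw_k=\Delta_{g_k}w_k+g_k(X_k,\nabla w_k)+h_k
\]
with some measurable $X_k$, $h_k$ satisfying $|X_k|\le\Lambda\eps_k$ and $|h_k|\le\Lambda\eps_k^2$. Here the metrics $g_k$ converge locally smoothly to the Euclidean metric. Testing with $\chi^2w_k$, where $\chi\in C_c^\infty(\R^n)$, shows that $\nabla w_k$ is bounded in $L^2(B\times(0,1))$ for every ball $B$. The interior H\"older estimate \cite[Chapter~III, Theorem~10.1]{LSU} shows that $\{w_k\}$ is precompact in $C_{\rm loc}(\R^n\times(0,1])$. Passing to the limit in the weak formulation, we see that every limit is a bounded weak solution of the heat equation on $\R^n$ with initial datum $\phi_\infty$. This solution is unique, and the lemma follows.
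\end{proof}

We also record how Definition~\ref{def:pres} will be used.

\begin{lemma}\label{lem:cut}
If $f$ is $m$-concave and $K\in\K$, then $f\one_K$ is $m$-concave. If $m$-concavity is preserved by DHF in $\Omega$, then there is a bounded, continuous, positive $m$-concave function. Both statements also hold for weak $m$-concavity.
\end{lemma}
\begin{proof}
Every minimal geodesic with endpoints in $K$ stays in $K$, which gives the first statement. For the second, take $e^{\Delta_\Omega}\phi$ with $\phi$ as in Definition~\ref{def:pres}.
\end{proof}

\section{Construction of convex sets}\label{sec:sets}
In this section we construct the members of $\K$ which detect that $\Omega$ is not Euclidean.

\subsection{Curved domains}\label{ss:tube}
Assume that some plane at $o\in\Omega$ has nonzero sectional curvature, and let $e_0$ be a unit vector in that plane. The Jacobi operator of $e_0$, acting on $e_0^\perp$, has an eigenvalue $\kappa\neq0$ of the same sign as this curvature. Choose an orthonormal eigenbasis $e_1,\dots,e_{n-1}$ with $e_1$ belonging to $\kappa$. Transport it parallelly along $\gamma(s)=\exp_o(se_0)$, and use the Fermi coordinates
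\[
\R\times\R^{n-1}\ni(s,y)\mapsto\exp_{\gamma(s)}\Bigl(\sum_iy^ie_i(s)\Bigr).
\]
Let $R(s)$ be the matrix of the Jacobi operator of $\gamma'(s)$, so that normal Jacobi fields solve $J''+RJ=0$. Then
\[
g_{ss}=1-\langle R(s)y,y\rangle+O(|y|^3),\quad g_{si}=O(|y|^2),\quad g_{ij}=\delta_{ij}+O(|y|^2).
\]
Consequently, all Christoffel symbols are $O(|y|)$, and
\begin{equation}\label{eq:chr}
\Gamma^i_{ss}=(R(s)y)^i+O(|y|^2).
\end{equation}
Set $H_0=\diag(2,1,\dots,1)$ and
\[
H(s)\coloneqq H_0+s^2\bigl(H_0R(0)+|\kappa|I\bigr),\qquad Q(s,y)\coloneqq\langle H(s)y,y\rangle .
\]
The matrix $H(s)$ is diagonal. For small $|s|$ we have $H(s)\ge I/2$, and its largest eigenvalue is
\begin{equation}\label{eq:lambda}
\lambda(s)=2+(2\kappa+|\kappa|)s^2 .
\end{equation}

\begin{lemma}\label{lem:Q}
We have $\Hess Q\ge0$ in a neighborhood of $o$.
\end{lemma}
\begin{proof}
Put $\rho=|s|+|y|$. By \eqref{eq:chr},
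\begin{align*}
\Hess Q(\partial_s,\partial_s)&=\langle H''y,y\rangle-2\langle Hy,Ry\rangle+O(|y|^3)=\bigl(2|\kappa|+O(\rho)\bigr)|y|^2,\\
\Hess Q(\partial_s,\partial_i)&=2(H'y)^i+O(|y|^2)=O(\rho|y|),\\
\Hess Q(\partial_i,\partial_j)&=2(H_0)_{ij}+O(\rho).
\end{align*}
For $v=\alpha\partial_s+\sum_iw^i\partial_i$ and small $\rho$, it follows that
\[
\Hess Q(v,v)\ge|\kappa|\,\alpha^2|y|^2+|w|^2-C\rho\,|\alpha||y||w|\ge0 .\qedhere
\]
\end{proof}

Fix $r>0$ so small that all of the above holds in $B_o(3r)$ and that $B_o(\rho)\in\K$ for $\rho\le3r$. By Lemma~\ref{lem:Q}, the tubes
\[
T_\eps\coloneqq\{x\in B_o(r+\eps)\mid Q(x)<\eps^2\},\qquad0<\eps<r,
\]
belong to $\K$. They satisfy $\overline{T_\eps}\subset T_{\eps'}$ for $\eps<\eps'$, and they shrink to the segment $\Gamma\coloneqq\gamma([-r,r])$ as $\eps\to+0$.

Let $\gamma_h$ be the geodesic with initial point $(0,he_1)$ and initial velocity $\partial_s$. Let $J$ solve $J''+RJ=0$ with $J(0)=e_1$ and $J'(0)=0$. This is the variation field of $\gamma_h$ at $h=0$, so in coordinates
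\begin{equation}\label{eq:jac}
\gamma_h(s)=(s,hJ(s))+O(h^2)\quad\text{as }h\to0 .
\end{equation}
Note that $|J(s)|^2=1-\kappa s^2+O(|s|^3)$. In view of this and \eqref{eq:lambda}, we can fix a small $\ell\in(0,r)$ such that $\gamma_h|_{[-\ell,\ell]}$ is simple for all small $h\ge0$ and
\begin{equation}\label{eq:signs}
|J(\pm\ell)|<|J(0)|\quad\text{if }\kappa>0,\qquad\lambda(\pm\ell)<\lambda(0)\quad\text{if }\kappa<0 .
\end{equation}

For $|s|\le\ell$ and $\sigma>0$, set
\begin{gather*}
E_{s,\sigma}\coloneqq\{y\in\R^{n-1}\mid\langle H(s)y,y\rangle<\sigma^2\},\\
U_{s,\sigma}\coloneqq e^{\Delta_{\R^{n-1}}}\one_{E_{s,\sigma}},\qquad\mu_s(\sigma)\coloneqq1-U_{s,\sigma}(0).
\end{gather*}
The ellipsoid $E_{s,\sigma}$ is bounded, and its complement has distance $\sigma\lambda(s)^{-1/2}$ from the origin. The formula for the Gauss kernel therefore gives
\begin{equation}\label{eq:gauss}
\lim_{b\to\infty}\frac{-4\log U_{s,1}(bJ(s))}{b^2}=|J(s)|^2,\qquad
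\lim_{\sigma\to\infty}\frac{-4\log\mu_s(\sigma)}{\sigma^2}=\frac1{\lambda(s)} .
\end{equation}

\begin{lemma}\label{lem:tube}
Let $f$ be bounded and continuous, and let $\sigma>0$, $b\ge0$, and $|s|\le\ell$. If $\eps_k\to+0$ and $u_k\in\mathcal S_\Lambda(f\one_{T_{\sigma\eps_k}},\eps_k^2)$, then
\[
u_k(\gamma_{b\eps_k}(s),\eps_k^2)\to f(\gamma(s))\,U_{s,\sigma}(bJ(s)).
\]
\end{lemma}
\begin{proof}
For almost all $(s',y)\in\R^n$, the value of $f\one_{T_{\sigma\eps_k}}$ at $(s+\eps_ks',\eps_ky)$ tends to $f(\gamma(s))\one_{E_{s,\sigma}}(y)$. Apply Lemma~\ref{lem:blow} at $\gamma(s)$ and use \eqref{eq:jac}.
\end{proof}

\subsection{Flat domains}
\begin{lemma}\label{lem:flat}
If $\Omega$ is flat and all its minimal geodesics are simple, then $\Omega$ is Euclidean.
\end{lemma}
\begin{proof}
Fix $o\in\Omega$, and let $\Phi(x)\in T_o\Omega$ be the initial velocity of the minimal geodesic $[0,1]\to\Omega$ from $o$ to $x$. By uniqueness and Lemma~\ref{lem:geo}, $\Phi$ is continuous. Since $\Omega$ is flat, $\exp_o$ is a local isometry on its open domain of definition. As $\exp_o\circ\,\Phi$ is the identity, $\Phi$ is injective and is locally an inverse of $\exp_o$. Thus $\Phi$ is a Riemannian isometry onto an open subset of $T_o\Omega$. It maps geodesics to line segments, so its image is convex.
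\end{proof}

Now let $\Omega$ be flat and not Euclidean. By Lemma~\ref{lem:flat}, there are two distinct unit speed minimal geodesics $\gamma,\widetilde\gamma\colon[0,L]\to\Omega$ from a point $x$ to a point $x'$. Fermi coordinates along $\gamma$ identify a neighborhood $N$ of $\gamma$ isometrically with a convex neighborhood of $[0,L]\times\{0\}$ in $\R\times\R^{n-1}$. For small $\eta>0$, consider the double cone
\[
V_\eta\coloneqq\{(s,y)\mid|y|<\eta\min\{s,L-s\}\}\subset N .
\]

\begin{lemma}\label{lem:cone}
For small enough $\eta>0$, every line segment in $V_\eta$ is a simple geodesic of $\Omega$. In particular, every nonempty open subset of $V_\eta$ which is convex in these coordinates belongs to $\K$.
\end{lemma}
\begin{proof}
Otherwise there are $\eta_k\to0$, points $z_k=(s_k,y_k)$ and $z_k'=(s_k',y_k')$ of $V_{\eta_k}$ with $s_k\le s'_k$, and unit speed minimal geodesics $\beta_k\colon[0,L_k]\to\Omega$ from $z_k$ to $z_k'$ which are not line segments in $N$. Then $\beta_k$ leaves $N$, so $L_k$ is bounded away from zero. By Lemma~\ref{lem:geo} we may assume that $\beta_k$ converges in $C^1$ to a minimal geodesic $\beta$. Its endpoints lie on $\gamma$, but it is not a subsegment of $\gamma$. Since proper subsegments of $\gamma$ are simple, $\beta$ runs from $x$ to $x'$. Its velocity makes angles $\theta,\theta'\in(0,\pi]$ with that of $\gamma$ at these points.

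Put $a_k=s_k$ and $a_k'=L-s_k'$. These numbers are positive and tend to zero, and $|y_k|=o(a_k)$, $|y_k'|=o(a_k')$. Comparing $\beta_k$ with the line segment gives
\[
L_k\le L-a_k-a_k'+o(a_k+a_k').
\]
Fix a small $\rho>0$. Since the metric is Euclidean near $x$ and near $x'$,
\begin{align*}
d(x,\beta_k(\rho))&\le|z_k+\rho\dot\beta_k(0)|=\rho+a_k\cos\theta+o(a_k),\\
d(\beta_k(L_k-\rho),x')&\le\rho+a_k'\cos\theta'+o(a_k').
\end{align*}
By the triangle inequality, $L\le L_k+a_k\cos\theta+a_k'\cos\theta'+o(a_k+a_k')$. Hence
\[
a_k(1-\cos\theta)+a_k'(1-\cos\theta')\le o(a_k+a_k'),
\]
which is impossible.
\end{proof}

From now on we fix $\eta$ as in Lemma~\ref{lem:cone} and so small that $\widetilde\gamma(L/2)\notin\overline{V_\eta}$.

\begin{proposition}\label{prop:dist}
Assume that $\Omega$ has a plane of positive sectional curvature, or that $\Omega$ is flat and not Euclidean. Then there are $K,K'\in\K$ with $\overline K\subset K'$ and a simple geodesic $c$ such that
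\begin{equation}\label{eq:dist}
\max\{d(c_0,K),d(c_1,K)\}<d(c_{1/2},K').
\end{equation}
\end{proposition}
\begin{proof}
In the first case, use Subsection~\ref{ss:tube} with $\kappa>0$. By \eqref{eq:jac}, we have $d(\gamma_h(s),\Gamma)=h|J(s)|+O(h^2)$ for $|s|\le\ell$ and $h>0$. By \eqref{eq:signs} we can fix $h>0$ so that $c=\gamma_h|_{[-\ell,\ell]}$ satisfies \eqref{eq:dist} with $\Gamma$ in place of both $K$ and $K'$. Take $K=T_\eps$ and $K'=T_{2\eps}$ with small $\eps$.

In the second case, take $K'=V_\eta$ and $c=\widetilde\gamma|_{[h,L-h]}$. Let $K$ be the image of $V_\eta$ under the homothety with center $(L/2,0)$ and ratio $1-h$. As $h\to+0$, the left side of \eqref{eq:dist} tends to zero, while the right side is a positive constant.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:loss}, and~\ref{thm:sign}~(1)}\label{sec:neg}
We first prove Theorems~\ref{thm:loss} and~\ref{thm:sign}~(1), and then deduce Theorem~\ref{thm:main}.

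\begin{proof}[Proof of Theorem~\ref{thm:loss}~(1)]
In the situation of Proposition~\ref{prop:dist}, Lemma~\ref{lem:var}~(1) gives
\begin{equation}\label{eq:ratio}
\lim_{t\to+0}\frac{(e^{t\Delta_\Omega}\one_{K'})(c_{1/2})}{(e^{t\Delta_\Omega}\one_K)(c_i)}=0\quad\text{for }i=0,1,
\end{equation}
and the assertion follows from the comparison principle.

It remains to consider a plane of negative curvature. Use Subsection~\ref{ss:tube} with $\kappa<0$, and let $c=\gamma|_{[-\ell,\ell]}$. By \eqref{eq:signs} we can choose $b_1,b_2$ with
\[
2^{-1/2}=\lambda(0)^{-1/2}<b_1<b_2<\lambda(\ell)^{-1/2}.
\]
On the balls $B_{\gamma(\pm\ell)}(b_2\eps)$ we have $Q\le(\lambda(\ell)b_2^2+o(1))\eps^2$ as $\eps\to+0$. Fix $\eps$ so small that these are normal balls contained in $K\coloneqq T_\eps$, and that $\eps'\coloneqq\sqrt2\,b_1\eps\in(\eps,r)$. Set
\[
K'\coloneqq T_{\eps'},\qquad U\coloneqq\{x\in B_o(r)\mid Q(x)>(\eps')^2\}.
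\]
Since $Q(0,he_1)=2h^2$, we have $d(o,U)\le b_1\eps$. If $\one_K\le\phi\le\one_{K'}$, then $\phi+\one_U\le1$. By both parts of Lemma~\ref{lem:var}, there is $t_0>0$, independent of $\phi$, such that for $t<t_0$
\[
1-(e^{t\Delta_\Omega}\phi)(o)\ge(e^{t\Delta_\Omega}\one_U)(o)>1-(e^{t\Delta_\Omega}\one_K)(\gamma(\pm\ell))\ge1-(e^{t\Delta_\Omega}\phi)(\gamma(\pm\ell)).
\]
This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loss}~(2)]
Write $t=\eps^2$. It suffices to choose $K_t$ and $c^t$ so that, for all $t_k\to+0$ and $u_k\in\mathcal S_\Lambda(\one_{K_{t_k}},t_k)$, the numbers $\Def_{c^{t_k}}(u_k(\cdot,t_k))$ converge to one positive constant, independent of $\Lambda$. Half of that constant then serves as $\delta$.

If $\kappa>0$, take $K_t=T_\eps$ and $c^t=\gamma_{b\eps}|_{[-\ell,\ell]}$. By Lemma~\ref{lem:tube} the limit is
\[
\min_{s=\pm\ell}U_{s,1}(bJ(s))-U_{0,1}(bJ(0)).
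\]
If $\kappa<0$, take $K_t=T_{\sigma\eps}$ and $c^t=\gamma|_{[-\ell,\ell]}$. Since $H$ is even, the limit is $\mu_0(\sigma)-\mu_\ell(\sigma)$. By \eqref{eq:signs} and \eqref{eq:gauss}, these limits are positive once $b$ and $\sigma$ are fixed large enough.

If $\Omega$ is flat, take $K_t=V_\eta$ and $c^t=\widetilde\gamma|_{[\eps,L-\eps]}$. The blow-ups of $V_\eta$ at $x$ and $x'$ are nonempty open cones, and its blow-up at $\widetilde\gamma(L/2)$ is empty. By Lemma~\ref{lem:blow}, the values at the endpoints of $c^t$ have positive limits independent of $\Lambda$, and the value at the midpoint tends to zero.

The last statement of the theorem holds because $r$ in Subsection~\ref{ss:tube} can be arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}~(1)]
Suppose that some plane has negative curvature. Use Subsection~\ref{ss:tube} with $\kappa<0$, and let $c=\gamma|_{[-\ell,\ell]}$. Let $\mathcal C$ be the set of bounded continuous functions which have the preserved property. Let $\Sigma\subset\R^3$ be the closure of
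\[
\{(f(c_0),f(c_{1/2}),f(c_1))\mid f\in\mathcal C\}.
\]
By Lemma~\ref{lem:cut}, $\Sigma$ contains a point $(r_0,r_*,r_1)\in(0,a)^3$, and $e^{\eps^2\Delta_\Omega}(f\one_{T_{\sigma\eps}})\in\mathcal C$ for every $f\in\mathcal C$. Let $\eps\to+0$ and apply Lemma~\ref{lem:tube} with $b=0$. We find that, for every $\sigma>0$, the linear map
\[
\diag\bigl(1-\mu_\ell(\sigma),\,1-\mu_0(\sigma),\,1-\mu_\ell(\sigma)\bigr)
\]
sends $\Sigma$ into itself. Hence
\[
\bigl((1-\mu_\ell)^jr_0,\ (1-\mu_0)^jr_*,\ (1-\mu_\ell)^jr_1\bigr)\in\Sigma\quad\text{for all }j\in\mathbb N\text{ and }\sigma>0 .
\]
By \eqref{eq:signs} and \eqref{eq:gauss}, we have $\mu_0\to0$ and $\mu_\ell/\mu_0\to0$ as $\sigma\to\infty$. For $j=\lceil(\mu_0\mu_\ell)^{-1/2}\rceil$ this gives $j\mu_\ell\to0$ and $j\mu_0\to\infty$. Thus $(r_0,0,r_1)\in\Sigma$.

Since $c$ is simple, every $f\in\mathcal C$ satisfies \eqref{eq:m} along $c$, also in the weak case. By continuity of $m_{c,1/2}$, we get $0\ge m_{c,1/2}(r_0,r_1)>0$, a contradiction.
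\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (a) implies (b) by the preservation of log-concavity \cite{BL}, and (b) is a special case of (c). Moreover, (b) implies (d): for $K\in\K$, a small positive multiple of $\one_K$ has the preserved property, and that property implies weak quasi-concavity. By Theorem~\ref{thm:loss}~(1), (d) implies (a).

Finally, assume (c), and suppose that $\Omega$ is not Euclidean. The curvature is nonnegative by Theorem~\ref{thm:sign}~(1), so Proposition~\ref{prop:dist} provides $K$, $K'$, and $c$. Take the positive function $f$ of Lemma~\ref{lem:cut}, and put $u=e^{t\Delta_\Omega}(f\one_K)$. Since $c$ is simple and $m$ is of linear type,
\[
u(c_{1/2},t)\ge\theta_{c,1/2}\min\{u(c_0,t),u(c_1,t)\}\quad\text{for all }t>0 .
\]
As $f$ lies between two positive constants on $K$, this contradicts \eqref{eq:ratio}. Hence (c) implies (a).
\end{proof}

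\begin{remark}
The datum in Theorem~\ref{thm:loss}~(1) can be taken smooth, compactly supported, and log-concave. For the tubes, use $\chi_1(Q)\chi_2(d(o,\cdot)^2)$ with suitable smooth nonincreasing log-concave cutoff functions $\chi_1,\chi_2$. For the double cone, convolve the characteristic function of an intermediate convex set with a log-concave mollifier.
\end{remark}

\begin{remark}\label{rem:time}
For every $T>0$ there is a curved $\Omega$ in which all nonnegative solutions of DHF are log-concave for all $t\ge T$; compare the Euclidean eventual log-concavity in \cite{LV}. Indeed, let $\Omega=\{x\in\mathbb S^n\mid x_0>0\}$. By reflection, $G_\Omega(x,y,t)=x_0y_0k_t(x,y)$ with $k_t$ smooth on $\mathbb S^n\times\mathbb S^n$. By the expansion in spherical harmonics, $e^{nt}k_t$ tends to a positive constant in $C^2$ as $t\to\infty$. Hence $\Hess\log(x_0^{-1}e^{t\Delta_\Omega}\phi)\to0$, uniformly in $\Omega$ and in nonzero $\phi\ge0$. Since $\Hess\log x_0\le-g$, the claim holds for some $T$. Rescaling the sphere gives any $T$.
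\end{remark}

\section{Proofs of Theorems~\ref{thm:sign}~(2) and~\ref{thm:sphere}}\label{sec:pos}
In this section $\Omega$ is either a small ball or a domain as in Theorem~\ref{thm:sphere}. All minimal geodesics are then simple. For fixed $\tau\in(0,1)$, the point $z(x,y)=c_\tau$ of the minimal geodesic from $x$ to $y$ depends smoothly on $(x,y)$. We write $A$ and $B$ for the differentials of $z$ in $x$ and in $y$.

A \emph{coupling} at $(x,y)$ is a finite family $(v_j,w_j)\in T_x\Omega\times T_y\Omega$ such that
\begin{equation}\label{eq:coup}
\sum_jv_j\otimes v_j=I,\quad\sum_jw_j\otimes w_j=I,\quad\sum_j(Av_j+Bw_j)\otimes(Av_j+Bw_j)=I .
\end{equation}
Its \emph{drift} $b\in T_z\Omega$ is the sum of the covariant accelerations at $h=0$ of the curves $h\mapsto z(\exp_x(hv_j),\exp_y(hw_j))$.

\begin{lemma}\label{lem:max}
Let $p,q>0$ and $\psi\in C^\infty(\Omega)$. Assume that at every $(x,y)$ there is a coupling whose drift satisfies
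\begin{equation}\label{eq:cond}
\Delta\psi(z)+\langle b,\zeta\rangle+\frac{|A^*\zeta|^2}{p}+\frac{|B^*\zeta|^2}{q}\le|\zeta-\nabla\psi(z)|^2\quad\text{for all }\zeta\in T_z\Omega,
\end{equation}
where $z=z(x,y)$. If the inequality
\begin{equation}\label{eq:three}
f(z(x,y))\ge e^{-\psi(z(x,y))}f(x)^pf(y)^q\quad\text{for all }x,y\in\Omega
\end{equation}
holds for a bounded measurable $f=\phi\ge0$, then it holds for $f=e^{t\Delta_\Omega}\phi$ for every $t>0$.
\end{lemma}
\begin{proof}
Let $0\le\phi_1\le\phi\le\phi_2$, where $\phi_1$ is upper semicontinuous with compact support, and $\phi_2$ is bounded, positive, and lower semicontinuous. Let $\Omega'\Subset\Omega$ be a smooth domain containing the support of $\phi_1$. Set
\[
W_1=\log e^{t\Delta_{\Omega'}}\phi_1,\qquad W_2=\log e^{t\Delta_\Omega}\phi_2,
\]
with $W_i=\log\phi_i$ at $t=0$ and $\log0=-\infty$. For $\eta,T>0$, the function
\[
Z(x,y,t)=pW_1(x,t)+qW_1(y,t)-W_2(z(x,y),t)-\psi(z(x,y))-\eta t
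\]
is upper semicontinuous on $\overline{\Omega'}\times\overline{\Omega'}\times[0,T]$, with values in $[-\infty,\infty)$. It is nonpositive at $t=0$, and it equals $-\infty$ if $x$ or $y$ lies on $\partial\Omega'$.

Suppose that $Z$ has a positive maximum at $(x,y,t)$. Then $x,y\in\Omega'$ and $t>0$. With $\zeta=\nabla(W_2+\psi)(z)$, the first order conditions are
\[
p\nabla W_1(x)=A^*\zeta,\qquad q\nabla W_1(y)=B^*\zeta .
\]
Sum the second derivatives of $Z$ along the curves $(\exp_x(hv_j),\exp_y(hw_j))$. By \eqref{eq:coup} we get
\[
p\Delta W_1(x)+q\Delta W_1(y)-\Delta W_2(z)\le\Delta\psi(z)+\langle b,\zeta\rangle .
\]
Since $\partial_tW_i=\Delta W_i+|\nabla W_i|^2$, it follows from \eqref{eq:cond} that
\[
0\le\partial_tZ\le\Delta\psi+\langle b,\zeta\rangle+\frac{|A^*\zeta|^2}p+\frac{|B^*\zeta|^2}q-|\zeta-\nabla\psi|^2-\eta<0 .
\]
This contradiction shows that $Z\le0$. Letting $\eta\to0$ and $\Omega'\uparrow\Omega$, we obtain
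\[
(e^{t\Delta_\Omega}\phi_2)(z)\ge e^{-\psi(z)}(e^{t\Delta_\Omega}\phi_1)(x)^p\,(e^{t\Delta_\Omega}\phi_1)(y)^q .
\]
Fix $(x,y,t)$. By the Vitali--Carath\'eodory theorem, $\phi_1$ and $\phi_2$ can be chosen arbitrarily close to $\phi$ in $L^1$ of the finite measure with density $G_\Omega(x,\cdot,t)+G_\Omega(y,\cdot,t)+G_\Omega(z,\cdot,t)$. This completes the proof.
\end{proof}

The next lemma produces couplings from nonnegative curvature.

\begin{lemma}\label{lem:matrix}
There is $\delta_0\in(0,1)$ with the following property. Let $R(\tau)$, $\tau\in[0,1]$, be a continuous family of symmetric matrices with $0\le R\le\delta I$, where $\delta\le\delta_0$. Let $A(\tau)$ and $B(\tau)$ solve $X''+RX=0$ with $A(0)=B(1)=I$ and $A(1)=B(0)=0$. Then, for each $\tau\in(0,1)$,
\[
\|A\|\le(1+\delta)(1-\tau),\qquad\|B\|\le(1+\delta)\tau,
\]
and there is a symmetric matrix $C$ with $0\le C\le I$ such that
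\begin{equation}\label{eq:C}
AA^*+BB^*+ACB^*+BCA^*=I .
\end{equation}
\end{lemma}
\begin{proof}
The Green function $k(\tau,s)=\min\{\tau,s\}(1-\max\{\tau,s\})$ satisfies
\[
\tau(1-\tau)s(1-s)\le k(\tau,s)\le s(1-s),\qquad\int_0^1k(\tau,s)\,ds=\frac{\tau(1-\tau)}2 .
\]
From $A(\tau)=(1-\tau)I+\int_0^1k(\tau,s)R(s)A(s)\,ds$ we get $\sup\|A\|\le2$, and likewise $\sup\|B\|\le2$. Hence
\begin{equation}\label{eq:AB}
\|A-(1-\tau)I\|\le\delta\tau(1-\tau),\qquad\|B-\tau I\|\le\delta\tau(1-\tau),
\end{equation}
which gives the norm bounds.

Set $P=A+B$. We claim that $\langle Pv,v\rangle\ge|v|^2$ for every vector $v$. Put
\[
Y(\tau)=P(\tau)v-v=\int_0^1k(\tau,s)R(s)(v+Y(s))\,ds,\qquad\Theta=\int_0^1s(1-s)\langle R(s)v,v\rangle\,ds .
\]
Since $|Rv|^2\le\delta\langle Rv,v\rangle$, the Cauchy--Schwarz inequality gives
\[
\sup|Y|\le(\delta\Theta/6)^{1/2}+(\delta/8)\sup|Y|,
\]
so $\sup|Y|^2\le\delta\Theta$. As $R\ge0$, we have
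\[
\langle R(v+Y),v\rangle\ge\tfrac12\langle Rv,v\rangle-\tfrac12\langle RY,Y\rangle\ge\tfrac12\langle Rv,v\rangle-\tfrac12\delta^2\Theta .
\]
Therefore $\langle Y(\tau),v\rangle\ge\tau(1-\tau)\Theta\,(\frac12-\frac14\delta^2)\ge0$, as claimed.

The claim implies $|P^*v|\ge|v|$. Together with \eqref{eq:AB}, this shows that $E\coloneqq PP^*-I$ satisfies $0\le E\le5\delta\tau(1-\tau)I$. For $C=I-X$, equation \eqref{eq:C} reads $AXB^*+BXA^*=E$. Write $A=(1-\tau)A_1$ and $B=\tau A_1S$. By \eqref{eq:AB}, both $A_1$ and $S$ are $I+O(\delta)$, uniformly in $\tau$. The equation becomes
\[
SX+XS^*=E_1,\qquad E_1\coloneqq\frac{A_1^{-1}E(A_1^{-1})^*}{\tau(1-\tau)},
\]
where $E_1\ge0$ and $\|E_1\|=O(\delta)$. For small $\delta$ it is solved by
\[
X=\int_0^\infty e^{-sS}E_1e^{-sS^*}\,ds .
\]
This matrix is symmetric and nonnegative, and $\|X\|=O(\delta)$. Thus $0\le C\le I$ if $\delta_0$ is small.
\end{proof}

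\begin{proof}[Proof of Theorem~\ref{thm:sign}~(2)]
Let $c\colon[0,1]\to B_o(r)$ be a minimal geodesic. In a parallel orthonormal frame, the Jacobi operator of $\dot c$ satisfies $0\le R\le\delta I$ with $\delta=O(r^2)$. The differentials of $z$ are the matrices $A(\tau)$ and $B(\tau)$ of Lemma~\ref{lem:matrix}. For small $r$, take $C$ from that lemma. The matrix $\left(\begin{smallmatrix}I&C\\C&I\end{smallmatrix}\right)$ is nonnegative, and by \eqref{eq:C} the columns $(v_j,w_j)$ of its square root form a coupling.

We have $\sum_j(|v_j|^2+|w_j|^2)=2n$, and $c_\tau$ is a smooth function of $(x,y,\tau)$ near $\{(o,o)\}\times[0,1]$. Hence $|b|\le C_0$, with $C_0$ independent of $x$, $y$, $\tau$, and small $r$.

Let $p=(1+\eps)(1-\tau)$, $q=(1+\eps)\tau$, and $\omega=\eps/(2+2\eps)$. For small $r$ we have $|\nabla\psi|\le2$, $\Delta\psi\le-n/r$, and
\[
\frac{|A^*\zeta|^2}p+\frac{|B^*\zeta|^2}q\le\frac{(1+\delta)^2}{1+\eps}|\zeta|^2\le(1-\omega)|\zeta|^2 .
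\]
The left side of \eqref{eq:cond} minus the right side is therefore at most
\[
-\frac nr+(C_0+4)|\zeta|-\omega|\zeta|^2\le-\frac nr+\frac{(C_0+4)^2}{4\omega}.
\]
This is negative for small $r$, uniformly in $\tau$, so Lemma~\ref{lem:max} applies for every $\tau$. The constant $1/2$ is $m$-concave, and DHF keeps values in $[0,1)$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Set $\sigma_\tau(\ell)=\sin(\tau\ell)/\sin\ell$ for $\ell\in(0,\pi)$ and $\sigma_\tau(0)=\tau$. This function increases in $\ell$, because $\ell\cot\ell$ decreases. Let $\ell=d(x,y)$. In a parallel frame, $A$ has the eigenvalue $1-\tau$ along the geodesic and $\sigma_{1-\tau}(\ell)$ in the normal directions. For $B$ the eigenvalues are $\tau$ and $\sigma_\tau(\ell)$. Thus
\begin{equation}\label{eq:norm}
\|A\|\le\sigma_{1-\tau}(D),\qquad\|B\|\le\sigma_\tau(D).
\end{equation}

Assume \eqref{eq:sphere}. Let $X_j$ run over the rotation fields $x_\alpha\partial_\beta-x_\beta\partial_\alpha$, $0\le\alpha<\beta\le n$. At every point of $\mathbb S^n$ they satisfy
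\[
\sum_jX_j\otimes X_j=I,\qquad\sum_j\nabla_{X_j}X_j=0 .
\]
The map $z$ commutes with rotations, that is, $z(e^{hX_j}x,e^{hX_j}y)=e^{hX_j}z(x,y)$. Differentiating once in $h$ shows that $(X_j(x),X_j(y))_j$ is a coupling. Differentiating twice and summing over $j$ shows that its drift vanishes. By \eqref{eq:sphere} and \eqref{eq:norm}, condition \eqref{eq:cond} holds with $\psi=0$, $p=p_\tau$, and $q=q_\tau$, so Lemma~\ref{lem:max} applies. Furthermore, \eqref{eq:sphere} and the Cauchy--Schwarz inequality give
\[
p_\tau+q_\tau\ge(\sigma_{1-\tau}(D)+\sigma_\tau(D))^2\ge1 .
\]
Hence the constant $1/2$ is $m$-concave, and $m$-concavity is preserved.

Conversely, assume that $m$-concavity is preserved. Take $f$ as in Lemma~\ref{lem:cut} and $K\in\K$. Apply \eqref{eq:m} to $e^{t\Delta_\Omega}(f\one_K)$, take logarithms, and use Lemma~\ref{lem:var}~(1). We obtain
\begin{equation}\label{eq:d2}
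d(c_\tau,K)^2\le p_\tau\,d(c_0,K)^2+q_\tau\,d(c_1,K)^2
\end{equation}
for every minimal geodesic $c$ in $\Omega$.

Let $0<\ell<D$, and let $\Gamma\subset\Omega$ be a minimal geodesic segment longer than $\ell$. It lies in an open hemisphere, and central projection shows that it has arbitrarily small neighborhoods in $\K$. So \eqref{eq:d2} also holds with $\Gamma$ in place of $K$. Take a subsegment of length $\ell$ in the interior of $\Gamma$. Move its endpoints by $h\alpha$ and $h\beta$, where $\alpha,\beta>0$, in the direction of a parallel unit normal field, and let $c$ join the new points. Dividing \eqref{eq:d2} by $h^2$ and letting $h\to+0$, we get
\[
\bigl(\sigma_{1-\tau}(\ell)\alpha+\sigma_\tau(\ell)\beta\bigr)^2\le p_\tau\alpha^2+q_\tau\beta^2 .
\]
The choice $\alpha=\sigma_{1-\tau}(\ell)/p_\tau$, $\beta=\sigma_\tau(\ell)/q_\tau$ yields
\[
\frac{\sigma_{1-\tau}(\ell)^2}{p_\tau}+\frac{\sigma_\tau(\ell)^2}{q_\tau}\le1 .
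\]
Letting $\ell\to D$ gives \eqref{eq:sphere}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} S. Aryan and M. B. Law, \emph{Concavity for elliptic and parabolic equations in locally symmetric spaces with nonnegative curvature}, arXiv:2403.16783.
\bibitem{BH} F. Barthe and N. Huet, \emph{On Gaussian Brunn--Minkowski inequalities}, Studia Math. \textbf{191} (2009), 283--304.
\bibitem{Bor} C. Borell, \emph{The Ehrhard inequality}, C. R. Math. Acad. Sci. Paris \textbf{337} (2003), 663--666.
\bibitem{BCN} T. Bourni, J. Clutterbuck, X. H. Nguyen, A. Stancu, G. Wei, and V.-M. Wheeler, \emph{The vanishing of the fundamental gap of convex domains in $\mathbb H^n$}, arXiv:2005.11784.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.
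\bibitem{CMS} D. Cordero-Erausquin, R. J. McCann, and M. Schmuckenschl\"ager, \emph{A Riemannian interpolation inequality \`a la Borell, Brascamp and Lieb}, Invent. Math. \textbf{146} (2001), 219--257.
\bibitem{DENW} X. Dai, J. M. Ennis, X. H. Nguyen, and G. Wei, \emph{Log-concavity and level-set horoconvexity of the first eigenfunction on horoconvex domains in the hyperbolic plane}, arXiv:2607.27120.
\bibitem{IST} K. Ishige, P. Salani, and A. Takatsu, \emph{Characterization of $F$-concavity preserved by the Dirichlet heat flow}, arXiv:2207.13449.
\bibitem{ITT} K. Ishige, A. Takatsu, and H. Tokunaga, \emph{Non-preservation of concavity properties by the Dirichlet heat flow on Riemannian manifolds}, arXiv:2405.03982.
\bibitem{KN} G. Khan and X. H. Nguyen, \emph{Negative curvature constricts the fundamental gap of convex domains}, arXiv:2211.06404.
\bibitem{Kol} A. V. Kolesnikov, \emph{On diffusion semigroups preserving the log-concavity}, J. Funct. Anal. \textbf{186} (2001), 196--205.
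\bibitem{Kor} N. J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{32} (1983), 603--614.
\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov, and N. N. Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., Providence, RI, 1968.
\bibitem{LS} M. Langford and J. Scheuer, \emph{Concavity of solutions to degenerate elliptic equations on the sphere}, arXiv:2001.03266.
\bibitem{LV} K.-A. Lee and J. L. V\'azquez, \emph{Parabolic approach to nonlinear elliptic eigenvalue problems}, Adv. Math. \textbf{219} (2008), 2006--2028.
\bibitem{LW} Y. I. Lee and A. N. Wang, \emph{Estimate of $\lambda_2-\lambda_1$ on spheres}, Chinese J. Math. \textbf{15} (1987), 95--97.
\bibitem{Leh} J. Lehec, \emph{Borell's formula for a Riemannian manifold and applications}, arXiv:1512.05992.
\bibitem{MS} R. Magnanini and S. Sakaguchi, \emph{Matzoh ball soup: heat conductors with a stationary isothermic surface}, Ann. of Math. \textbf{156} (2002), 931--946.
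\bibitem{Nor} J. R. Norris, \emph{Heat kernel asymptotics and the distance function in Lipschitz Riemannian manifolds}, Acta Math. \textbf{179} (1997), 79--103.
\bibitem{Shih} Y. Shih, \emph{A counterexample to the convexity property of the first eigenfunction on a convex domain of negative curvature}, Comm. Partial Differential Equations \textbf{14} (1989), 867--876.
\bibitem{Var} S. R. S. Varadhan, \emph{On the behavior of the fundamental solution of the heat equation with variable coefficients}, Comm. Pure Appl. Math. \textbf{20} (1967), 431--455.
\bibitem{Xia} Y. Xia, \emph{Log-concavity of first Dirichlet eigenfunctions on $\mathbb{CP}^2$}, arXiv:2609.22659.
\end{thebibliography}
\end{document}
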